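\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cst}{\mathrm C^*}
\newcommand{\Cont}{\mathrm C}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathrm K}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Boot}{\mathfrak B}
\newcommand{\Gen}{\mathfrak C}
\newcommand{\Perm}{\mathfrak P}
\newcommand{\Kring}{\mathfrak K}
\newcommand{\Fam}{\mathcal F}
\newcommand{\Tate}{\widehat H}
\newcommand{\id}{\mathrm{id}}
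\newcommand{\into}{\rightarrowtail}
\newcommand{\prto}{\twoheadrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\tr}{tr}

\title[UCTs for anomalous actions of finite groups]{Universal coefficient theorems for anomalous actions of finite groups on $\Cst$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the objects of the bootstrap class in the Kasparov category of anomalous actions of a finite group~$G$ with cyclic Sylow subgroups, for every anomaly and without inverting any prime. A Universal Coefficient Theorem with a finite invariant holds for all anomalies if $|G|$ is square-free, and for cyclic groups of any order if the anomaly is a generator. For any anomaly of order~$|G|$, we decide which $G$-actions on the K-theory of a UCT Kirchberg algebra come from $G$-kernels with that anomaly.
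\end{abstract}

\maketitle

\section{Introduction}

The Universal Coefficient Theorem (UCT) of Rosenberg and Schochet~\cite{RS} turns the classification of Kirchberg algebras up to $\KK$-equivalence into a question about abelian groups. K\"ohler~\cite{Koehler} found an equivariant version for groups of prime order, which Meyer~\cite{Meyer} applied to actions on Kirchberg algebras. Meyer and Nadareishvili~\cite{MN} extended it to cyclic groups of square-free order.

A symmetry of a simple $\Cst$-algebra~$A$ is often given only by a homomorphism $G\to\Out(A)$, called a \emph{$G$-kernel}. Its \emph{anomaly} is a class $[\omega]\in H^3(G,\T)$. For faithful kernels of finite groups on the hyperfinite $\mathrm{II}_1$-factor, every anomaly occurs and is a complete invariant \cite{Connes,Jones}. For $\Cst$-algebras, K-theory restricts the anomaly \cite{EG,Izumi}, and both realisation and classification are open in general. Gir\'on Pacheco and Szab\'o~\cite{GS} solve these problems on UCT Kirchberg algebras for kernels with the Rokhlin property. Kitamura~\cite{Kitamura} realises all $G$-modules on which a certain integer is invertible, and he finds all anomalies of cyclic groups on Cuntz algebras. The relevant Kasparov category $\KK^{G,\omega}$ was built by Arano, Kitamura and Kubota~\cite{AKK}. We know of no integral UCT for it when $[\omega]$ is non-trivial, even for $G=\Z/2$.

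This article provides such theorems. The \emph{bootstrap class} $\Boot^{G,\omega}$ is the localising subcategory of $\KK^{G,\omega}$ generated by the actions on finite-dimensional $\Cst$-algebras. We call $\omega$ \emph{maximal} if $[\omega]$ has order~$|G|$. For a cyclic group, this says that $[\omega]$ generates $H^3(G,\T)$. Our first result is the following.

\begin{theorem}\label{the:UCT}
Let $G$ be a finite group and $\omega\in Z^3(G,\T)$. Assume that each Sylow subgroup~$S$ of~$G$ is cyclic, and that $|S|$ is prime or $\omega|_S$ is maximal. Then there are a $\Z/2$-graded ring~$\Kring$, additively free of finite rank, and a stable homological functor~$U$ from $\KK^{G,\omega}$ to countable graded $\Kring$-modules with a natural exact sequence
\[
\Ext^1_\Kring\bigl(U(\Sigma A),U(B)\bigr)\into\KK^{G,\omega}_0(A,B)\prto\Hom_\Kring\bigl(U(A),U(B)\bigr)
\]
for $A\in\Boot^{G,\omega}$ and $B\in\KK^{G,\omega}$. The functor~$U$ induces a bijection between isomorphism classes in $\Boot^{G,\omega}$ and isomorphism classes of countable graded $\Kring$-modules of projective dimension at most~$1$.
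\end{theorem}

This covers all groups of square-free order with all anomalies. It also covers cyclic groups of arbitrary order with maximal anomaly.

For the remaining anomalies of cyclic groups, we classify by an obstruction class. Call $(G,\omega)$ \emph{admissible} if each Sylow subgroup~$S$ is cyclic or has $\omega|_S$ maximal. Let $\Fam$ be the set of cyclic subgroups on which $\omega$ is a coboundary. The groups $\K_j^\Fam(A)=\bigoplus_{H\in\Fam}\K_j(A\rtimes H)$ are modules over a ring~$\Lambda$ of natural operations. A \emph{triple} $(M_0,M_1,\kappa)$ consists of two countable $\Lambda$-modules and $\kappa\in\Ext^2_\Lambda(M_0,M_1)$. It is \emph{exact} if $\kappa$ is the class of an exact sequence
\begin{equation}\label{eq:two-ext}
0\to M_1\to E\to V_0\to M_0\to0
\end{equation}
where $V_0$ is projective and $E$ has projective dimension at most~$1$.

\begin{theorem}\label{the:triples}
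Let $(G,\omega)$ be admissible. Each $A\in\KK^{G,\omega}$ has a natural exact triple $\bigl(\K_0^\Fam(A),\K_1^\Fam(A),\kappa(A)\bigr)$. This induces a bijection between isomorphism classes in $\Boot^{G,\omega}$ and isomorphism classes of exact triples. Every exact triple comes from a pointwise outer action in $\Boot^{G,\omega}$ on a stable Kirchberg algebra.
\end{theorem}

The result is simplest for maximal anomalies, where no crossed products are needed. Such anomalies exist, for instance, on all finite subgroups of $\mathrm{SU}(2)$, including the generalised quaternion groups and $\mathrm{SL}_2(\mathbb F_5)$. We write $\Tate$ for Tate cohomology.

\begin{theorem}\label{the:maximal}
Let $\omega$ be maximal. Then $\Lambda=\Z G$ and $\K^\Fam_*=\K_*$, and a triple is exact if and only if the product with~$\kappa$ is an isomorphism
\begin{equation}\label{eq:Tate}
\Tate^j(H,M_0)\xrightarrow{\ \cong\ }\Tate^{j+2}(H,M_1)\qquad\text{for all }H\subseteq G,\ j\in\Z.
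\end{equation}
Let $A$ be a Kirchberg algebra satisfying the UCT. Let $G$ act on $M_j=\K_j(A)$ for $j=0,1$, fixing $[1_A]$ if $A$ is unital. These actions come from a faithful $G$-kernel on~$A$ with anomaly~$[\omega]$ if and only if some $\kappa\in\Ext^2_{\Z G}(M_0,M_1)$ satisfies~\eqref{eq:Tate}.
\end{theorem}

The realisation statement needs no equivariant bootstrap hypothesis. The classification statements are up to $\KK^{G,\omega}$-equivalence; we do not treat the analytic problem of lifting such equivalences to cocycle conjugacies. By the Morita invariance proved in~\cite{AKK}, they carry over to unitary fusion categories that are Morita equivalent to $\mathrm{Hilb}(G,\omega)$.

The strategy is taken from~\cite{MN}. One shows that values of the invariant are projective as soon as they are free abelian groups. For a product of groups, one tensors the generators of the factors, averages a section over one factor at the cost of a power of its prime, and then compares two different primes. The new work lies in the groups of prime power order. There the anomaly itself forces projectivity, through an elementary form of T-duality.

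Section~\ref{sec:prelim} sets up the homological algebra. Section~\ref{sec:prime} treats groups of prime power order, and Section~\ref{sec:products} their products. Section~\ref{sec:general} passes to general groups by Brauer induction. Section~\ref{sec:Kirchberg} realises the invariants on Kirchberg algebras and gives examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Anomalous actions in Kasparov theory}\label{sec:KK}

Let $G$ be a finite group and $\omega$ a normalised $3$-cocycle with values in~$\T$. An \emph{action} of $(G,\omega)$ on~$A$ consists of automorphisms~$\alpha_g$ and unitary multipliers~$u_{g,h}$ with $\alpha_1=\id$, $u_{1,g}=u_{g,1}=1$ and
\[
\alpha_g\alpha_h=\Ad(u_{g,h})\alpha_{gh},\qquad
\alpha_g(u_{h,k})u_{g,hk}=\omega(g,h,k)\,u_{g,h}u_{gh,k}.
\]
Up to Morita equivalence, these are the actions of the fusion category $\mathrm{Hilb}(G,\omega)$, with the conventions of \cite[Section~6]{AKK}. Let $\KK^{G,\omega}$ be the Kasparov category of such actions on separable $\Cst$-algebras. By \cite[Sections 3--4]{AKK}, it is triangulated by mapping cones, it has the usual universal property, proper equivariant correspondences define morphisms in it, and $\KK^{G,1}\simeq\KK^G$. The suspension~$\Sigma$ satisfies $\Sigma^2\cong\id$. The $\Cont_0$-direct sums are countable coproducts, because direct sums of cycles with contractive operators are cycles.

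We use three constructions. Each applies to Hilbert modules and cycles in the same way as to algebras, and gives exact functors that preserve coproducts.

First, multiplying $u$ by a scalar $2$-cochain identifies the categories for cohomologous cocycles. If $H^2(G,\T)=0$, in particular for cyclic~$G$, this identification is unique up to natural isomorphism.

Secondly, the minimal tensor product is a bifunctor from $\KK^{G,\omega}\times\KK^{G',\omega'}$ to $\KK^{G\times G',\omega\times\omega'}$. Restricting to the diagonal, we may tensor objects of $\KK^{G,\omega}$ with objects of~$\KK^G$. So the representation ring $R(G)=\KK^G_0(\C,\C)$ acts centrally on $\KK^{G,\omega}$.

Thirdly, a subgroup~$H$ has restriction and induction functors. We write $\omega$ also for~$\omega|_H$. The action groupoid of~$G$ on $G/H$ is equivalent to~$H$. Therefore, an action of $(H,\omega)$ on~$B$ extends, uniquely up to isomorphism, to an action of $(G,\omega)$ on $\Ind_H^GB=\bigoplus_{x\in G/H}B_x$ with $B_{H}=B$ and $\alpha_g(B_x)=B_{gx}$. The uniqueness gives $\Ind_H^G\Res_HA\cong\Cont(G/H)\otimes A$ and the compatibility of induction with tensor products. Splitting $G/H$ into $L$-orbits gives the Mackey formula
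\begin{equation}\label{eq:Mackey}
\Res_L\Ind_H^GB\cong\bigoplus_{LgH}\Ind_{L\cap gHg^{-1}}^L\Res_{L\cap gHg^{-1}}({}^gB),\qquad {}^gB=B_{gH}.
\end{equation}
Induction is both left and right adjoint to restriction. The units and counits are the inclusion of and the projection onto~$B_H$, the inclusion $A\to\Cont(G/H)\otimes A$, and the correspondence $\ell^2(G/H)\otimes A$ in the other direction. As for $\omega=1$, the triangle identities hold already for these correspondences.

Now let $G=\langle g\rangle$ be cyclic of order~$n$. Then $\gamma=\prod_{j=0}^{n-1}\omega(g,g^j,g)$ identifies $H^3(G,\T)$ with the group of $n$th roots of unity. For any action, $\alpha=\alpha_g$ and $u=u_{g,g}u_{g^2,g}\dotsm u_{g^{n-1},g}$ satisfy Connes' relations
\begin{equation}\label{eq:Connes}
\alpha^n=\Ad u,\qquad\alpha(u)=\gamma u.
\end{equation}
Conversely, a pair $(\alpha,u)$ with~\eqref{eq:Connes} gives an action by
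\begin{equation}\label{eq:standard}
\alpha_{g^a}=\alpha^a,\qquad u_{g^a,g^b}=u^{\lfloor(a+b)/n\rfloor},\qquad\omega(g^a,g^b,g^c)=\gamma^{a\lfloor(b+c)/n\rfloor}
\end{equation}
for $0\le a,b,c<n$.

\subsection{The bootstrap class}

For $H\in\Fam$, a trivialisation of~$\omega|_H$ identifies $\KK^{H,\omega}$ with~$\KK^H$. Let $P_H=\Ind_H^G\C$ and $\Perm=\{P_H\mid H\in\Fam\}$. Then
\[
\KK^{G,\omega}_*(P_H,A)\cong\K^H_*(A)\cong\K_*(A\rtimes H).
\]
So these groups are countable and commute with countable direct sums in~$A$. They are even and free of finite rank if $A$ is finite-dimensional. The ring~$\Lambda$ is the opposite of the endomorphism ring of $\bigoplus_{H\in\Fam}P_H$. For the trivial subgroup, we write~$P$ for~$P_H$. Its underlying algebra is $\Cont(G)$. The $G$-action on K-theory given by the maps $(\alpha_g)_*$ identifies the opposite of its endomorphism ring with~$\Z G$.

\begin{lemma}\label{lem:maximal}
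If $\omega$ is maximal, then so is its restriction to any subgroup, and every non-trivial elementary abelian subgroup has prime order.
\end{lemma}

\begin{proof}
The corestriction of $[\omega|_H]$ is $[G:H]\cdot[\omega]$, which has order~$|H|$. And $|H|$ annihilates $H^3(H,\T)$. The second claim follows because $p$ annihilates $H^3((\Z/p)^r,\T)$.
\end{proof}

In particular, the hypotheses of our theorems pass to subgroups.

\begin{lemma}\label{lem:Brauer}
Any $A\in\KK^{G,\omega}$ is a direct summand of $\bigoplus_H\Ind_H^G\Res_HA$, where $H$ runs through the nilpotent subgroups.
\end{lemma}

\begin{proof}
Brauer's Induction Theorem gives $x_H\in R(H)$ with $1=\sum_H\Ind_H^Gx_H$ in $R(G)$. The summand for~$H$ factors in $\KK^G$ through $\Cont(G/H)$. So $\C$ is a direct summand of $\bigoplus_H\Cont(G/H)$. Now tensor with~$A$.
\end{proof}

\begin{proposition}\label{pro:generate}
If $(G,\omega)$ is admissible, then $\Perm$ generates $\Boot^{G,\omega}$.
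\end{proposition}

\begin{proof}
By Lemma~\ref{lem:Brauer}, it suffices to treat $\Ind_H^GX$ with $H$ nilpotent and $X$ finite-dimensional. As $H$ permutes the simple summands of~$X$, this is a direct sum of algebras induced from actions of subgroups $L\subseteq H$ on matrix algebras. Such an action is by inner automorphisms, so it is Morita equivalent to an action on~$\C$. The scalars $u_{g,h}$ of the latter trivialise~$\omega|_L$. By admissibility and Lemma~\ref{lem:maximal}, the Sylow subgroups of~$L$ are cyclic. Since $L$ is nilpotent, $L\in\Fam$.
\end{proof}

\subsection{Homological algebra in \texorpdfstring{$\KK^{G,\omega}$}{KK(G,w)}}

From now on, $(G,\omega)$ is admissible. We often drop it from the notation $\KK^{G,\omega}$ and $\Boot^{G,\omega}$. A \emph{generating set} is a finite set $\Gen\supseteq\Perm$ in the thick subcategory generated by~$\Perm$, such that the graded ring
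\[
\Kring=\KK_*\Bigl(\bigoplus\Gen,\bigoplus\Gen\Bigr)^{\mathrm{op}}
\]
is torsion-free. Then $\Kring$ is additively free of finite rank. Let $U(A)=\KK_*(\bigoplus\Gen,A)$, a countable graded $\Kring$-module. Module maps preserve the grading. Let $\Add\Gen$ be the class of direct summands of countable direct sums of objects in~$\Gen$, and put $\Add_*\Gen=\Add(\Gen\cup\Sigma\Gen)$.

We need the following standard facts. The first three are in~\cite{MeyerNest}; see also \cite[Theorem~2.1]{MN}. The last one is Brown representability \cite[Theorem~6.1]{MeyerNestBC}.

\begin{theorem}\label{the:standard}\leavevmode
\begin{enumerate}
\item If $F\in\Add_*\Gen$, then $\KK_0(F,A)\cong\Hom_\Kring(U(F),U(A))$. The modules $U(F)$ for $F\in\Add_*\Gen$ are exactly the countable projective ones.
\item A morphism~$f$ in~$\Boot$ is invertible if $U(f)$ is. Hence $X\in\Boot$ lies in $\Add_*\Gen$ if and only if $U(X)$ is projective.
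\item If $A\in\Boot$ and $U(A)$ has projective dimension at most~$1$, then the exact sequence in Theorem~\textup{\ref{the:UCT}} holds for all~$B$.
\item A cohomological functor on~$\Boot$ is representable if it maps countable coproducts to products and takes countable values on $\Gen\cup\Sigma\Gen$. In particular, each $A\in\KK$ receives a morphism from an object of~$\Boot$ that is invertible under~$U$.
\end{enumerate}
\end{theorem}

A module is \emph{$\Z$-free} if it is free as an abelian group. An object~$X$ is \emph{even} if $\K_1^\Fam(X)=0$. The \emph{fibre} of a morphism is its desuspended cone.

\begin{definition}
A generating set~$\Gen$ is \emph{sufficient} if $U(X)$ is projective whenever $X\in\Boot$ and $U(X)$ is $\Z$-free. The set~$\Perm$ is \emph{evenly sufficient} if $\K_0^\Fam(X)$ is projective over~$\Lambda$ whenever $X\in\Boot$ is even and $\K_0^\Fam(X)$ is $\Z$-free.
\end{definition}

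\begin{proposition}\label{pro:UCT}
A sufficient generating set yields the conclusions of Theorem~\textup{\ref{the:UCT}}.
\end{proposition}

\begin{proof}
For $A\in\Boot$, choose $F\to A$ with $F\in\Add_*\Gen$ and $U(F)\to U(A)$ surjective. Its fibre~$X$ lies in~$\Boot$, and $U(X)\subseteq U(F)$ is $\Z$-free, hence projective. So Theorem~\ref{the:standard}(3) applies to~$A$. It lifts module isomorphisms to morphisms in~$\Boot$, which are invertible by Theorem~\ref{the:standard}(2). A projective resolution of length~$1$ lifts to a morphism in $\Add_*\Gen$, whose cone realises the resolved module.
\end{proof}

The next result is modelled on the classification by obstruction classes of Bentmann and Meyer~\cite{BM}. Even sufficiency is an analogue of the cluster tilting condition in~\cite{KR}. A \emph{morphism of triples} is a pair of module maps $f_j\colon M_j\to M_j'$ with $(f_1)_*\kappa=f_0^*\kappa'$. By Schanuel's Lemma, the module~$E$ in~\eqref{eq:two-ext} is determined by~$\kappa$ up to projective summands. So exactness may be tested with any projective~$V_0$.

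\begin{proposition}\label{pro:triples}
Let $\Perm$ be evenly sufficient. Then each $A\in\KK$ has a natural exact triple $(\K_0^\Fam(A),\K_1^\Fam(A),\kappa(A))$. If $A\in\Boot$, then every morphism from its triple to that of any~$A'$ lifts to $\KK_0(A,A')$. Isomorphism classes in~$\Boot$ correspond bijectively to isomorphism classes of exact triples.
\end{proposition}

\begin{proof}
Write $U_j=\K_j^\Fam$. First let $Y\in\Boot$ be even. Choose $F_1\to Y$ with $F_1\in\Add\Perm$, surjective on~$U_0$. Its fibre~$F_2$ is even and $U_0(F_2)\subseteq U_0(F_1)$ is $\Z$-free. So $F_2\in\Add\Perm$, and $U_0(Y)$ has projective dimension at most~$1$. The latter conclusion extends to all even objects by Theorem~\ref{the:standard}(4). If $Y'$ is even, then $\KK_1(F_2,Y')=0$, and hence
\begin{equation}\label{eq:even}
\KK_0(Y,Y')\cong\Hom_\Lambda(U_0(Y),U_0(Y')).
\end{equation}

For any~$A$, choose an exact triangle $Y\to F_0\to A\to\Sigma Y$ with $F_0\in\Add\Perm$ and $U_0(F_0)\to U_0(A)$ surjective. Then $Y$ is even, and
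\[
0\to U_1(A)\to U_0(Y)\to U_0(F_0)\to U_0(A)\to0
\]
is exact. Let $\kappa(A)$ be its class. The resulting triple is exact by the first paragraph. Given such a triangle for~$A'$, any morphism $A\to A'$ lifts to $F_0\to F_0'$ and so extends to a morphism of triangles. Thus $\kappa$ is natural and independent of the choices.

Let $A\in\Boot$ and let $(f_0,f_1)$ be a morphism from the triple of~$A$ to that of~$A'$. Lift $f_0$ to $f\colon U_0(F_0)\to U_0(F_0')$. Let $Z$ be the kernel of $U_0(F_0)\to U_0(A)$. The equation $(f_1)_*\kappa(A)=f_0^*\kappa(A')$ is an equality in $\Ext^1_\Lambda(Z,U_1(A'))$. It says that there is $e\colon U_0(Y)\to U_0(Y')$ such that $(f_1,e,f,f_0)$ is a morphism of exact sequences. By~\eqref{eq:even}, $e$ and~$f$ lift to a commuting square in~$\KK$. Complete it to a morphism of triangles. The resulting morphism $A\to A'$ induces~$f_0$ because $U_0(F_0)\to U_0(A)$ is onto. It induces~$f_1$ because $U_1(A')\to U_0(Y')$ is injective. If $A'\in\Boot$ and $f_0,f_1$ are invertible, then it is invertible.

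Finally, represent an exact triple by~\eqref{eq:two-ext} with $V_0$ countable. Choose a countable projective resolution $0\to V_2\to V_1\to E\to0$ and $F_i\in\Add\Perm$ with $U_0(F_i)=V_i$. The cone~$Y$ of $F_2\to F_1$ is even and has $U_0(Y)=E$. By~\eqref{eq:even}, $E\to V_0$ lifts to $Y\to F_0$. The cone of this morphism has the given triple.
\end{proof}

\subsection{Some facts about modules}\label{sec:modules}

A $\Z G$-module~$M$ is \emph{cohomologically trivial} if $\Tate^*(H,M)=0$ for all $H\subseteq G$. This holds if and only if $M$ has projective dimension at most~$1$; and a $\Z$-free cohomologically trivial module is projective \cite[Section~VI.8]{Brown}. By Chouinard's Theorem~\cite{Chouinard}, $M$ is projective if it is projective over all elementary abelian subgroups. If $M$ is torsion-free, then $\Tate^{-1}(H,M)$ is the torsion subgroup of the coinvariants~$M_H$.

A $\Z$-free module~$M$ over a ring of cyclotomic integers~$D$ is projective. Indeed, $D$ is a Dedekind domain, and $M$ embeds into the projective $D$-module $\Hom_\Z(D,M)\cong\Hom_\Z(D,\Z)\otimes M$. We also use Eilenberg's swindle: a countably generated projective module becomes free when we add a free module of countably infinite rank.

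\section{Groups of prime power order}\label{sec:prime}

\subsection{Maximal anomalies}

The following lemma is the source of all special features of maximal anomalies. Its proof compares two descriptions of a crossed product, as in topological T-duality.

\begin{lemma}\label{lem:duality}
Let $p$ be a prime, $\alpha$ an automorphism of~$A$ and $u$ a unitary multiplier with $\alpha^p=\Ad u$ and $\alpha(u)=\gamma u$ for a scalar $\gamma\ne1$. If $\K_1(A)=0$, then $\Tate^{-1}(\Z/p,\K_0(A))=0$.
\end{lemma}

\begin{proof}
Since $\alpha^p(u)=u$, the number~$\gamma$ is a primitive $p$th root of unity. Let $B=A\rtimes_\alpha\Z$, and let $v$ be the unitary implementing~$\alpha$. Then $w=u^*v^p$ commutes with~$A$, and $vwv^*=\bar\gamma w$. The subalgebra $B_0=A\rtimes_{\alpha^p}\Z$ is isomorphic to $\Cont(\T,A)$ with $w$ as coordinate function, and $B=\bigoplus_{j=0}^{p-1}B_0v^j$. Let $I\subseteq B_0$ consist of the functions that vanish at all $p$th roots of unity. Then $J=\bigoplus_jIv^j$ is an ideal in~$B$.

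The complement of the $p$th roots of unity consists of $p$ arcs. Their characteristic functions are multiplier projections of~$J$ with sum~$1$, and $\Ad v$ permutes them cyclically. If $e$ is one of them, then $x\mapsto(ev^jxv^{-l}e)_{j,l}$ is an isomorphism from~$J$ to the $p\times p$-matrices over $eJe\cong\Cont_0(\R,A)$. So $\K_0(J)\cong\K_1(A)=0$, and $\K_0(B)\to\K_0(B/J)$ is injective.

The same argument for the $p$ roots of unity gives $B/J\cong\mathbb M_p(A)$. Here $a\in A$ goes to the diagonal matrix with entries $a,\alpha(a),\dotsc,\alpha^{p-1}(a)$. Therefore, if $x\in\K_0(A)$ satisfies $\sum_{j=0}^{p-1}\alpha_*^jx=0$, then its image in $\K_0(B)$ vanishes. The Pimsner--Voiculescu sequence gives $x\in(1-\alpha_*)\K_0(A)$.
\end{proof}

\begin{proposition}\label{pro:maximal}
If $\omega$ is maximal, then $\Perm=\{P\}$ is evenly sufficient.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:maximal}, $\Fam$ contains only the trivial subgroup. Let $X$ be even with $\K_0(X)$ $\Z$-free. Choose $F\to X$ with $F\in\Add\Perm$, surjective on~$\K_0$. Its fibre~$X'$ is even, and $0\to\K_0(X')\to\K_0(F)\to\K_0(X)\to0$ is exact. Let $W\subseteq G$ have prime order. Since $[\omega|_W]$ is non-trivial, \eqref{eq:Connes} allows us to apply Lemma~\ref{lem:duality} to $X$ and~$X'$. So
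\[
\Tate^{-1}(W,\K_0(X))=0,\qquad\Tate^{-2}(W,\K_0(X))\cong\Tate^{-1}(W,\K_0(X'))=0.
\]
By periodicity, $\K_0(X)$ is cohomologically trivial over~$W$, hence projective over~$\Z W$. Lemma~\ref{lem:maximal} and Chouinard's Theorem finish the proof.
\end{proof}

\subsection{Cyclic groups with smaller anomalies}\label{sec:cyclic}

Let $G=\langle g\rangle$ have order $n=p^k$, and let $H_i$ be its subgroup of order~$p^i$. Take $\omega$ as in~\eqref{eq:standard}, with $\gamma$ of order~$p^{k-m}$. The restriction of~$\omega$ to~$H_i$ has the invariant $\gamma^{p^{k-i}}$. So $\Fam=\{H_0,\dotsc,H_m\}$. The case $m=0$ is maximal, and we now assume $m\ge1$.

Fix a trivialisation of~$\omega$ on~$H_m$ and a faithful character $\chi\in R(G)$. Write $P_i=P_{H_i}$ and $M_i(X)=\K_0^{H_i}(X)$ for $0\le i\le m$. The ring $R(G)$ acts on~$P_i$ through $R(H_i)=\Z[\chi]/(\chi^{p^i}-1)$. Let $\Phi_{p^i}$ be the cyclotomic polynomial, and put
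\[
\Lambda_i=\KK_0(P_i,P_i),\qquad\Gamma_i=\Lambda_i/\Phi_{p^i}(\chi)\Lambda_i,\qquad D_i=\Z[\chi]/(\Phi_{p^i}(\chi)).
\]

\begin{lemma}\label{lem:ring}
Let $d=p^{k-i}$. There is a character~$\eta$ of~$G$ with
\[
\Lambda_i\cong R(H_i)[t]/(t^d-\eta),\qquad\Gamma_i\cong D_i[t]/(t^d-\eta).
\]
The ring~$\Gamma_m$ is the ring of cyclotomic integers $\Z[\mathrm e^{2\pi\mathrm i/n}]$.
\end{lemma}

\begin{proof}
We have $\gamma^d=1$. On $\Cont(\Z/d)$, let $(\alpha f)(x)=f(x+1)$ and $u(x)=\gamma^x$. These satisfy~\eqref{eq:Connes}, and the resulting action is a model for~$P_i$. Choose $c\in\T$ with $c^n=\gamma$, and put $v_{g^a}=c^a$ for $0\le a<n$. Then
\[
\alpha(u_{h,h'})\,v_{hh'}=v_hv_{h'}\,u_{h,h'}\qquad\text{for }h,h'\in G.
\]
So $(\alpha,v)$ is a cocycle automorphism of~$P_i$. Let $t\in\Lambda_i$ be its class. The $d$th power of $(\alpha,v)$ is $(\id,v^d)$. Since $c^{dn}=1$, this is the action of a character~$\eta$ with $\eta(g)=c^{\pm d}$.

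Adjunction gives $\Lambda_i\cong\K_0^{H_i}(\Cont(\Z/d))\cong\bigoplus_{x\in\Z/d}R(H_i)$. The powers $1,t,\dotsc,t^{d-1}$ go to one-dimensional representations in the $d$ different summands. So they form a basis over the central subring $R(H_i)$. This proves the formulas.

If $m=k$, then $\Gamma_m=D_k$. If $i=m<k$, then $\gamma$ has order $d>1$, so $c$ has order~$dn$ and $\eta$ is faithful. Its image in~$D_m$ is then a primitive $p^m$th root of unity. Since $m\ge1$, we get $\Gamma_m\cong\Z[t]/(\Phi_{p^m}(t^d))=\Z[t]/(\Phi_n(t))$.
\end{proof}

For $i<j\le m$, the translations of $\Cont(H_j/H_i)$ induce an action of $H_j/H_i$ on~$P_i$, hence on~$M_i(X)$. The inclusion $\C\to\Cont(H_j/H_i)$ induces the transfer $\tr\colon M_i(X)\to M_j(X)$.

\begin{lemma}\label{lem:transfer}
If $X$ is even and $i<j\le m$, then the following sequence is exact:
\[
0\to M_i(X)_{H_j/H_i}\xrightarrow{\ \tr\ }M_j(X)\xrightarrow{1-\chi^{p^i}}M_j(X).
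\]
\end{lemma}

\begin{proof}
We work in~$\KK^{H_j}$. Let $H_j$ act on the plane by the character~$\chi^{p^i}$, whose kernel is~$H_i$. Restriction from the closed unit disk to the circle, and from the circle to one orbit, gives equivariant extensions
\[
\Cont_0(\R^2)\into\Cont(\mathbb D)\prto\Cont(\T),\qquad
\Sigma\Cont(H_j/H_i)\into\Cont(\T)\prto\Cont(H_j/H_i).
\]
Apply $\KK^{H_j}_*(-,X)$ and use that $X$ is even. By equivariant Bott periodicity, the first inclusion is $1-\chi^{\pm p^i}\in R(H_j)$. So $\KK_0^{H_j}(\Cont(\T),X)$ is the kernel of $1-\chi^{p^i}$ on~$M_j(X)$. The boundary map of the second extension is $\pm(1-h)$ for a generator~$h$ of $H_j/H_i$. So the same group is $M_i(X)_{H_j/H_i}$. The resulting map from $M_i(X)$ to $M_j(X)$ is induced by $\C\to\Cont(\T)\to\Cont(H_j/H_i)$, and so it is the transfer.
\end{proof}

For even~$X$, put $Q_0(X)=M_0(X)$ and
\begin{equation}\label{eq:Q}
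Q_i(X)=M_i(X)/\tr M_{i-1}(X)\cong(1-\chi^{p^{i-1}})M_i(X)\qquad\text{for }1\le i\le m.
\end{equation}
The second description shows that $Q_i(X)$ is a $\Gamma_i$-module, and that it is $\Z$-free if $M_i(X)$ is. It also shows that $Q_i(P_j)=0$ for $j<i$ and that $Q_i(P_i)\cong\Gamma_i$, generated by the identity of~$P_i$. An exact triangle $X'\to F\to X$ of even objects gives short exact sequences for all~$M_i$. It also does so for all~$Q_i$, because the first description is right exact and the second preserves injections.

Let $i<m$ and $W=H_{i+1}/H_i$. One generator of~$W$ acts on~$P_i$ by a unit~$\sigma$ in the summand $R(H_i)t^{d/p}$ of~$\Lambda_i$, because it covers the corresponding translation of~$\Z/d$. So $\sigma=\eta't^{d/p}$ for a unit $\eta'\in R(H_i)$. In particular, $\Gamma_i$ is free over~$\Z W$.

\begin{lemma}\label{lem:projective}
A $\Z$-free $\Gamma_i$-module~$Q$ with $\Tate^*(W,Q)=0$ is projective.
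\end{lemma}

\begin{proof}
Let $\pi=1-\chi\in D_i$ if $i\ge1$, and $\pi=p$ if $i=0$. Then $D_i/\pi=\mathbb F_p$ and $\Gamma_i/\pi=\mathbb F_p[x]/(x^d)$ with $x=t-1$. As $\sigma^p=1$, the image of $\sigma-1$ is~$x^{d/p}$. The module $Q/\pi Q$ is cohomologically trivial over~$W$, so it is free over $\mathbb F_p[W]$. It is a direct sum of modules $\mathbb F_p[x]/(x^a)$ with $1\le a\le d$, and such a module is free over $\mathbb F_p[W]$ only if $a=d$. Hence $Q/\pi Q$ is free over $\Gamma_i/\pi$.

Let $N$ be the kernel of a surjection from a free $\Gamma_i$-module onto~$Q$. Since $\pi$ acts injectively on~$Q$,
\[
\Ext^1_{\Gamma_i}(Q,N/\pi N)\cong\Ext^1_{\Gamma_i/\pi}(Q/\pi Q,N/\pi N)=0.
\]
So $\pi$ acts surjectively on $\Ext^1_{\Gamma_i}(Q,N)$. Now $Q$ is projective over~$D_i$, so any extension of~$Q$ has a $D_i$-linear section~$s$. The map $\sum_{a=0}^{d-1}t^ast^{-a}$ is $\Gamma_i$-linear and lifts $d\cdot\id_Q$. Thus $d$, and hence a power of~$\pi$, annihilates $\Ext^1_{\Gamma_i}(Q,N)$. So this group vanishes, and $Q$ is projective.
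\end{proof}

\begin{proposition}\label{pro:cyclic}
If $G$ is a cyclic $p$-group, then $\Perm$ is evenly sufficient for every~$\omega$.
\end{proposition}

\begin{proof}
By Proposition~\ref{pro:maximal}, we may assume $m\ge1$. Let $\mathcal X_i$ be the class of even $X\in\Boot$ such that $\K_0^\Fam(X)$ is $\Z$-free and $Q_j(X)=0$ for all $j>i$. For such~$X$, the module $\K_0^\Fam(X)$ is generated by $M_0(X),\dotsc,M_i(X)$. We prove $\mathcal X_i\subseteq\Add\Perm$ by induction on $i=-1,\dotsc,m$. The class $\mathcal X_{-1}$ contains only zero objects. Let $i\ge0$ and $X\in\mathcal X_i$.

We first show that $Q_i(X)$ is projective over~$\Gamma_i$. For $i=m$, this follows from Lemma~\ref{lem:ring} because $Q_m(X)$ is $\Z$-free. Let $i<m$. Since $Q_{i+1}(X)=0$, Lemma~\ref{lem:transfer} gives $M_i(X)_W\cong M_{i+1}(X)$. Hence
\[
Q_i(X)_W\cong M_{i+1}(X)/\tr M_{i-1}(X),
\]
where $M_{-1}=0$. This group embeds into $M_{i+1}(X)$, by Lemma~\ref{lem:transfer} if $i\ge1$. So it is torsion-free, and $\Tate^{-1}(W,Q_i(X))=0$. Now choose $F\to X$, surjective on~$\K_0^\Fam$, where $F$ is a direct sum of copies of $P_0,\dotsc,P_i$. Its fibre~$X'$ lies in~$\mathcal X_i$ by the exactness of the functors~$Q_j$. Since $Q_i(F)$ is free over~$\Z W$,
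\[
\Tate^{-2}(W,Q_i(X))\cong\Tate^{-1}(W,Q_i(X'))=0.
\]
So Lemma~\ref{lem:projective} applies.

After adding countably many copies of~$P_i$ to~$X$, we may assume that $Q_i(X)$ is free. Lift a basis to $M_i(X)$. Together with $M_0(X),\dotsc,M_{i-1}(X)$, these lifts generate $\K_0^\Fam(X)$. So we may choose $F\to X$ as above in such a way that $Q_i(F)\to Q_i(X)$ is bijective. Then $X'\in\mathcal X_{i-1}$, and $X'\in\Add\Perm$ by induction.

It remains to see that the boundary morphism $X\to\Sigma X'$ vanishes; then $X$ is a direct summand of~$F$. The object~$X'$ is a direct summand of $\bigoplus_{j=0}^m\Ind_{H_j}^G\Cont_0(\mathbb N)$, with trivial actions on $\Cont_0(\mathbb N)$. Adjunction and the dual Green--Julg Theorem give
\[
\KK^{G,\omega}_1\bigl(X,\Ind_{H_j}^G\Cont_0(\mathbb N)\bigr)\cong\KK^{H_j}_1\bigl(X,\Cont_0(\mathbb N)\bigr)\cong\KK^{\{1\}}_1\bigl(X\rtimes H_j,\Cont_0(\mathbb N)\bigr).
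\]
The algebra $X\rtimes H_j$ is in the ordinary bootstrap class because $X\in\Boot$. Its K-theory is even and $\Z$-free. So the last group vanishes by the UCT of~\cite{RS}.
\end{proof}

\subsection{Sufficient generating sets}\label{sec:sufficient}

If $G=\Z/p$ and $\omega=1$, let $\Gen_G$ consist of $\C$, $\Cont(G)$ and the mapping cone of $\C\to\Cont(G)$. K\"ohler proved that the corresponding ring is additively free and that all $\Z$-free values of~$U$ are projective; see \cite[Theorem~12.4]{Koehler} and \cite[Lemma~4.4]{MN}. So $\Gen_G$ is sufficient.

Now let $G$ be a cyclic $p$-group with maximal~$\omega$. For $h\in G$, let $T_h$ be the cone of $1-h\colon P\to P$, and put
\[
\Gen_G=\{P\}\cup\{T_h\mid h\ne1\}.
\]
There are exact sequences
\begin{equation}\label{eq:Th}
0\to\K_{j+1}(A)_{\langle h\rangle}\to\KK_j(T_h,A)\to\K_j(A)^{\langle h\rangle}\to0.
\end{equation}
Both K-groups of~$T_h$ are isomorphic to $\Z[G/\langle h\rangle]$. Invariants and coinvariants of permutation modules are $\Z$-free. So $\Gen_G$ is a generating set.

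The next lemma is due to Endo and Miyata~\cite{EM} for finite rank. We adapt the argument of~\cite{CS} to countable rank.

\begin{lemma}\label{lem:lattice}
Let $G$ be a cyclic $p$-group and $L$ a countable $\Z$-free $\Z G$-module with $\Tate^{-1}(H,L)=0$ for all $H\subseteq G$. Then $L$ is a direct summand of a countable permutation module.
\end{lemma}

\begin{proof}
We use induction on~$|G|$. Let $C\subseteq G$ have order~$p$, let $N\in\Z C$ be the norm element, and let $L'\subseteq L$ be the kernel of~$N$. Then $L''=L/L'$ is $\Z$-free and equal to~$L_C$. Its coinvariants for $H/C$ are $L_H$, which is torsion-free. By induction, $L''$ is a direct summand of a permutation module.

The module~$L'$ is projective over the ring of cyclotomic integers $D=\Z G/(N)$. After adding a free $\Z G$-module to~$L$, we may assume that $L'$ is free over~$D$. There is an exact sequence $0\to D\to\Z G\to\Z[G/C]\to0$. So $L'$ embeds into a free $\Z G$-module~$V$ with a permutation module~$\Pi$ as cokernel. The pushout~$L^+$ of $L$ and~$V$ along~$L'$ fits into extensions
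\[
L\into L^+\prto\Pi,\qquad V\into L^+\prto L''.
\]
Both split, because $\Ext^1_{\Z G}(\Z[G/H],-)=H^1(H,-)\cong\Tate^{-1}(H,-)$ vanishes on $L$ and on~$V$. So $L$ is a direct summand of $V\oplus L''$.
\end{proof}

\begin{proposition}\label{pro:sufficient}
If $G$ is a cyclic $p$-group and $\omega$ is maximal, then $\Gen_G$ is sufficient.
\end{proposition}

\begin{proof}
Let $X\in\Boot$ with $U(X)$ $\Z$-free. Then $\K_*(X)$ is $\Z$-free, and its coinvariants for all subgroups are torsion-free by~\eqref{eq:Th}. By Lemma~\ref{lem:lattice}, $\K_0(X)$ is a direct summand of $\K_0(T)$ for a direct sum~$T$ of objects in~$\Gen_G$.

Choose an exact triangle $F_1\to F_0\to X\to\Sigma F_1$ with $F_0\in\Add\Perm$ and $\K_0(F_0)\to\K_0(X)$ onto. Then $F_1$ is even. The group $\K_0(F_1)$ is an extension of a subgroup of $\K_0(F_0)$ by $\K_1(X)$, so it is $\Z$-free. Proposition~\ref{pro:maximal} gives $F_1\in\Add\Perm$.

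It follows that any module map $\K_0(X)\to\K_0(A)$ lifts to $X\to A$. Indeed, it gives a morphism $F_0\to A$ that vanishes on~$F_1$. The same applies to~$T$, which is also a cone of a morphism in $\Add\Perm$. So there is a composite $\varphi\colon X\to T\to X$ that induces the identity on~$\K_0$. Then $\id_X-\varphi$ vanishes on~$F_0$, so it factors through~$\Sigma F_1$. Hence $X$ is a direct summand of $T\oplus\Sigma F_1\in\Add_*\Gen_G$.
\end{proof}

\subsection{Averaging}

The next lemma takes the place of the explicit averaging formulas in the proof of \cite[Lemma~4.4]{MN}.

\begin{lemma}\label{lem:average}
Let $G$ be a $p$-group with $(G,\omega)$ admissible. Let $\Kring$ be the ring of\/ $\Perm$ or of one of the sets~$\Gen_G$ in Section~\textup{\ref{sec:sufficient}}. There are $N\ge0$ and finitely many homogeneous $a_\nu,b_\nu\in\Kring$, with $a_\nu$ and~$b_\nu$ of the same parity, such that
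\begin{equation}\label{eq:separable}
\sum_\nu a_\nu b_\nu=p^N,\qquad\sum_\nu ra_\nu\otimes b_\nu=\sum_\nu a_\nu\otimes b_\nu r\quad\text{for all }r\in\Kring.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to show that $\Kring[1/p]$, as an ungraded ring, is separable over $\Z[1/p]$. Then we take the even part of a separability idempotent and clear denominators, using that $\Kring\otimes\Kring$ is torsion-free.

Tensor all generators with the UHF algebra of type~$p^\infty$. This replaces $\Kring$ by $\Kring[1/p]$. We shall find a direct summand~$P'$ of the sum of the generators with two properties: its graded endomorphism ring is even and separable, and each generator is a finite sum of direct summands of $P'$ and~$\Sigma P'$. Then $\Kring[1/p]$ is Morita equivalent to a separable algebra, hence separable.

If $\omega$ is maximal, take $P'=P$, with the ring $\Z[1/p]G$. The element $1-h$ vanishes on the image of the idempotent~$e$ that averages over~$\langle h\rangle$, and it is invertible on the complement. So $T_h\cong eP\oplus\Sigma eP$.

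Otherwise, we are in the situation of Section~\ref{sec:cyclic}. Let $\varepsilon_0,\dotsc,\varepsilon_k$ be the idempotents of $R(G)[1/p]=\prod_jD_j[1/p]$, and let $P'=\bigoplus_{j=0}^m\varepsilon_jP_j$. Its endomorphism ring is $\prod_j\Gamma_j[1/p]$, which is \'etale over $\Z[1/p]$ by Lemma~\ref{lem:ring}. We have $\varepsilon_jP_i=0$ for $j>i$. For $j\le i$, the canonical composite $P_i\to P_j\to P_i$ is the character of $\C[H_i/H_j]$, which acts on $\varepsilon_jP_i$ as~$p^{i-j}$. So $\varepsilon_jP_i$ is a direct summand of~$\varepsilon_jP_j$. Finally, K\"ohler's morphism $P_1\to P_0$ is split injective on $\varepsilon_0P_1$ and zero on $\varepsilon_1P_1$. So its cone has the required form as well.
\end{proof}

\section{Products of groups of coprime order}\label{sec:products}

This section carries the argument of \cite[Lemma~4.4]{MN} over to our rings. Tensor products of graded rings follow the Koszul sign rule.

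\begin{lemma}\label{lem:coprime}
For each prime~$p$ in a finite non-empty set, let $\Kring_p$ be a $\Z/2$-graded ring with elements as in Lemma~\textup{\ref{lem:average}}. If a graded module~$M$ over $\Kring=\bigotimes_p\Kring_p$ is projective over each~$\Kring_p$, then it is projective over~$\Kring$.
\end{lemma}

\begin{proof}
We use induction on the number of primes, and may assume that there are at least two. Let $\beta\colon M'\to M$ be a surjection of graded $\Kring$-modules. Fix~$p$. By induction, $\beta$ has a section~$s$ that is linear over $\bigotimes_{q\ne p}\Kring_q$. Put
\[
s_p(x)=\sum_\nu a_\nu s(b_\nu x),
\]
with $a_\nu,b_\nu\in\Kring_p$ as in~\eqref{eq:separable}. Then $s_p$ is $\Kring_p$-linear and $\beta s_p$ is a power of~$p$. It remains linear over the other factors: since $a_\nu$ and~$b_\nu$ have the same parity, the two signs cancel. For two different primes $p$ and~$q$, a suitable integral combination of $s_p$ and~$s_q$ is a $\Kring$-linear section of~$\beta$.
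\end{proof}

Let $G$ be nilpotent, so that it is the product of its Sylow subgroups~$G_p$. Since $H^3(G,\T)=\bigoplus_pH^3(G_p,\T)$, we may assume that $\omega$ is a product of cocycles on the factors. The objects of~$\Perm$ are the tensor products of those for the factors. Under the hypothesis of Theorem~\ref{the:UCT}, $G$ is cyclic, and we put
\[
\Gen_G=\Bigl\{\bigotimes\nolimits_pc_p\Bigm|c_p\in\Gen_{G_p}\Bigr\}.
\]

\begin{proposition}\label{pro:nilpotent}
Let $G$ be nilpotent and $(G,\omega)$ admissible. Then $\Perm$ is evenly sufficient. Under the hypothesis of Theorem~\textup{\ref{the:UCT}}, $\Gen_G$ is a sufficient generating set.
\end{proposition}

\begin{proof}
We treat both sets together. Let $\Kring_p$ be the ring of the corresponding set for~$G_p$. First we claim that the external product gives $\Kring\cong\bigotimes_p\Kring_p$. By induction, it suffices to consider two factors and the maps
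\[
\KK_*(c_1,c_1')\otimes\KK_*(c_2,c_2')\to\KK_*(c_1\otimes c_2,c_1'\otimes c_2').
\]
If all four objects are of the form~$P_H$, then this is the K\"unneth isomorphism for the K-theory of two finite-dimensional crossed products. If one tensor factor on the left is torsion-free, then both sides are exact in the two other variables. So the Five Lemma first allows general generators $c_1,c_1'$, and then general generators $c_2,c_2'$. This proves the claim. In particular, $\Kring$ is torsion-free.

Let $X\in\Boot$ be such that $U(X)$ is $\Z$-free; in the case of~$\Perm$, assume also that $X$ is even. Fix~$p$, and let $c$ be a tensor product of generators for the other primes. By Theorem~\ref{the:standard}(4), the functor $Y\mapsto\KK^{G,\omega}_0(Y\otimes c,X)$ on $\Boot^{G_p,\omega}$ is represented by an object~$X_c$. As a $\Kring_p$-module, $U(X)$ is the direct sum of the invariants of these objects~$X_c$. So each of these invariants is $\Z$-free, and even in the case of~$\Perm$. They are projective by K\"ohler's theorem and Propositions \ref{pro:maximal}, \ref{pro:cyclic} and~\ref{pro:sufficient}. Now Lemmas \ref{lem:average} and~\ref{lem:coprime} show that $U(X)$ is projective over~$\Kring$.
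\end{proof}

\section{Extension to non-nilpotent groups}\label{sec:general}

\begin{proposition}\label{pro:general-even}
If $(G,\omega)$ is admissible, then $\Perm$ is evenly sufficient.
\end{proposition}

\begin{proof}
Let $X\in\Boot$ be even with $\K_0^\Fam(X)$ $\Z$-free. Its restriction to a nilpotent subgroup~$H$ has the same properties. Propositions \ref{pro:generate} and~\ref{pro:nilpotent} for~$H$ then give $\Ind_H^G\Res_HX\in\Add\Perm$. So $X\in\Add\Perm$ by Lemma~\ref{lem:Brauer}.
\end{proof}

\begin{proposition}\label{pro:general}
Under the hypothesis of Theorem~\textup{\ref{the:UCT}}, the set
\[
\Gen=\{\Ind_H^Gc\mid H\subseteq G\text{ cyclic},\ c\in\Gen_H\}
\]
is a sufficient generating set.
\end{proposition}

\begin{proof}
Let $L\subseteq H$ be cyclic subgroups. Then $\Ind_L^H$ maps $\Gen_L$ into~$\Gen_H$ up to isomorphism. This may be checked for each prime, where it holds because induction preserves the objects $P$ and~$T_h$. By adjunction, the invariant of $\Res_Lc$ is $\Z$-free for $c\in\Gen_H$. So $\Res_Lc\in\Add_*\Gen_L$ by Proposition~\ref{pro:nilpotent}.

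Conjugation by $g\in G$ acts by transport along a group isomorphism, followed by a change of cocycle. For cyclic groups, the latter is unique up to isomorphism, as noted in Section~\ref{sec:KK}. The sets in Section~\ref{sec:sufficient} are preserved by group isomorphisms. So conjugation maps $\Gen_H$ to $\Gen_{gHg^{-1}}$ up to isomorphism.

Now~\eqref{eq:Mackey} shows that $\Res_H$ maps $\Gen$ into $\Add_*\Gen_H$ for each cyclic~$H$. By adjunction, the ring of~$\Gen$ is torsion-free. So $\Gen$ is a generating set.

Let $X\in\Boot$ with $U(X)$ $\Z$-free. By adjunction and Proposition~\ref{pro:nilpotent}, $\Res_HX\in\Add_*\Gen_H$ for all cyclic~$H$. All nilpotent subgroups of~$G$ are cyclic. So Lemma~\ref{lem:Brauer} gives $X\in\Add_*\Gen$.
\end{proof}

Propositions \ref{pro:UCT} and~\ref{pro:general} prove Theorem~\ref{the:UCT}. Propositions \ref{pro:triples} and~\ref{pro:general-even} prove Theorem~\ref{the:triples}, except for its last sentence.

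\section{Kernels on Kirchberg algebras}\label{sec:Kirchberg}

We use Kitamura's theorem that any action of a countable unitary tensor category on a separable nuclear $\Cst$-algebra is equivariantly $\KK$-equivalent to an outer action on a Kirchberg algebra \cite[Theorem~1.1]{Kitamura}.

\begin{proof}[End of the proof of Theorem~\textup{\ref{the:triples}}]
Let $X$ be built from an exact triple as in the proof of Proposition~\ref{pro:triples}. By Eilenberg's swindle, we may take $F_0$, $F_1$ and~$F_2$ to be direct sums of objects in~$\Perm$. Let $Z$ be the cone of the composite $F_1\to Y\to F_0$. By the octahedral axiom, $X$ is the cone of a morphism $\Sigma F_2\to Z$.

Let $F$ be a direct sum of objects~$P_H$ and let $D$ be nuclear. A morphism $\Sigma F\to D$ is a family of classes in the groups $\K_1(D\rtimes H)$. Each class is given by a $^*$-homomorphism $\Cont_0(\R)\to(D\rtimes H)\otimes\mathbb K$, hence by a proper $H$-equivariant correspondence from $\Cont_0(\R)$ to~$D$. Inducing these, composing with the counit and taking the direct sum, we represent $\Sigma F\to D$ by a proper equivariant correspondence. Its mapping cone is nuclear.

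Applying this to $\Sigma F_1\to\Sigma F_0$ and then to $\Sigma F_2\to Z$, we see that $X$ is equivalent to an action on a nuclear $\Cst$-algebra. By Kitamura's theorem, it is equivalent to an outer action of the tensor category on a Kirchberg algebra. After stabilisation, the invertible bimodules of this action come from automorphisms~\cite{BGR}, which are outer for $g\ne1$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:maximal}}]
By Lemma~\ref{lem:maximal}, $(G,\omega)$ is admissible and $\Perm=\{P\}$. So $\Lambda=\Z G$. Represent $\kappa$ by~\eqref{eq:two-ext} with $V_0$ projective, and let $Z$ be the image of~$E$ in~$V_0$. Up to sign, the product with~$\kappa$ is the composite of the connecting maps
\[
\Tate^j(H,M_0)\xrightarrow{\ \cong\ }\Tate^{j+1}(H,Z)\to\Tate^{j+2}(H,M_1).
\]
So~\eqref{eq:Tate} holds if and only if $E$ is cohomologically trivial. By Section~\ref{sec:modules}, this means that the triple is exact.

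A $G$-kernel on~$A$ with anomaly~$[\omega]$ lifts to an action of $(G,\omega)$. Its class $\kappa(A)$ satisfies~\eqref{eq:Tate} by Theorem~\ref{the:triples}. Conversely, given~$\kappa$, that theorem provides a pointwise outer action $(\alpha,u)$ on a stable Kirchberg algebra~$B$ with $\K_j(B)\cong M_j$ as $G$-modules. The algebra~$B$ satisfies the UCT because the action lies in $\Boot^{G,\omega}$. If $A$ is non-unital, then it is stable, and the Kirchberg--Phillips Theorem~\cite{Phillips} lifts the isomorphism in K-theory to $B\cong A$.

If $A$ is unital, choose a non-zero projection $e\in B$ whose class corresponds to~$[1_A]$. This class is $G$-invariant and $B$ is purely infinite and simple. So there are $v_g\in B$ with $v_g^*v_g=\alpha_g(e)$, $v_gv_g^*=e$ and $v_1=e$. The maps $\Ad(v_g)\alpha_g$ and the unitaries $v_g\alpha_g(v_h)u_{g,h}v_{gh}^*$ form a pointwise outer action of $(G,\omega)$ on $eBe$. Now apply the Kirchberg--Phillips Theorem to $eBe$ and~$A$.
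\end{proof}

We close with three examples for maximal~$\omega$.

\begin{example}
If $M_1=0$, then $\kappa=0$, and~\eqref{eq:Tate} says that $M_0$ is cohomologically trivial. So a $G$-action on $\K_0(A)$, for a stable UCT Kirchberg algebra with $\K_1(A)=0$, lifts to a kernel with anomaly~$[\omega]$ exactly when it is cohomologically trivial. This module then determines the action in the bootstrap class up to $\KK^{G,\omega}$-equivalence. When $G$ and $\K_0(A)$ are both cyclic, the possible anomalies were found in~\cite{Kitamura}.
\end{example}

\begin{example}
Let $M_0=M_1=\Z$ with the trivial action. Then $\kappa$ lies in $H^2(G,\Z)\cong\Hom(G,\T)$, and~\eqref{eq:Tate} holds exactly when it is a faithful character. So $G$ must be cyclic, say of order~$n$. The objects of $\Boot^{G,\omega}$ with this K-theory are then classified by $(\Z/n)^\times/\{\pm1\}$. For $n=5$ there are two of them, so $\kappa$ cannot be left out of the invariant.
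\end{example}

\begin{example}
Let $G=\langle g\rangle$ have prime order~$p$. The Herbrand quotient of a finitely generated $G$-module~$M$ is $p^\tau$, where $\tau$ is the trace of~$g$ on $M\otimes\mathbb Q$. By~\eqref{eq:Tate}, the two modules in an exact triple have the same Herbrand quotient if they are finitely generated. Hence, on any separable $\Cst$-algebra with finitely generated K-theory, an automorphism that satisfies~\eqref{eq:Connes} with $n=p$ and $\gamma\ne1$ has Lefschetz number zero.
\end{example}

\begin{thebibliography}{99}

\bibitem{AKK} Y.~Arano, K.~Kitamura and Y.~Kubota, \emph{Tensor category equivariant KK-theory}, Adv. Math. \textbf{453} (2024), 109848; arXiv:2305.07255.

\bibitem{BM} R.~Bentmann and R.~Meyer, \emph{A more general method to classify up to equivariant KK-equivalence}, Doc. Math. \textbf{22} (2017), 423--454.

\bibitem{Brown} K.~S.~Brown, \emph{Cohomology of groups}, Grad. Texts in Math., vol.~87, Springer, 1982.

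\bibitem{BGR} L.~G.~Brown, P.~Green and M.~A.~Rieffel, \emph{Stable isomorphism and strong Morita equivalence of $\Cst$-algebras}, Pacific J. Math. \textbf{71} (1977), 349--363.

\bibitem{Chouinard} L.~G.~Chouinard, \emph{Projectivity and relative projectivity over group rings}, J. Pure Appl. Algebra \textbf{7} (1976), 287--302.

\bibitem{CS} J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc, \emph{La $R$-\'equivalence sur les tores}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 175--229.

\bibitem{Connes} A.~Connes, \emph{Periodic automorphisms of the hyperfinite factor of type $\mathrm{II}_1$}, Acta Sci. Math. (Szeged) \textbf{39} (1977), 39--66.

\bibitem{EM} S.~Endo and T.~Miyata, \emph{On a classification of the function fields of algebraic tori}, Nagoya Math. J. \textbf{56} (1975), 85--104.

\bibitem{EG} S.~Evington and S.~Gir\'on Pacheco, \emph{Anomalous symmetries of classifiable $\Cst$-algebras}, Studia Math. \textbf{270} (2023), 73--101.

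\bibitem{GS} S.~Gir\'on Pacheco and G.~Szab\'o, \emph{Classification of anomalous actions of finite groups with the Rokhlin property}, arXiv:2608.09517.

\bibitem{Izumi} M.~Izumi, \emph{$G$-kernels of Kirchberg algebras}, arXiv:2309.03441.

\bibitem{Jones} V.~F.~R.~Jones, \emph{Actions of finite groups on the hyperfinite type $\mathrm{II}_1$ factor}, Mem. Amer. Math. Soc. \textbf{28} (1980), no.~237.

\bibitem{KR} B.~Keller and I.~Reiten, \emph{Cluster-tilted algebras are Gorenstein and stably Calabi--Yau}, Adv. Math. \textbf{211} (2007), 123--151.

\bibitem{Kitamura} K.~Kitamura, \emph{Actions of tensor categories on Kirchberg algebras}, arXiv:2405.18429.

\bibitem{Koehler} M.~K\"ohler, \emph{Universal coefficient theorems in equivariant KK-theory}, Ph.D. thesis, Georg-August-Universit\"at G\"ottingen, 2010.

\bibitem{Meyer} R.~Meyer, \emph{On the classification of group actions on $\Cst$-algebras up to equivariant KK-equivalence}, Ann. K-Theory \textbf{6} (2021), 157--238.

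\bibitem{MN} R.~Meyer and G.~Nadareishvili, \emph{A universal coefficient theorem for actions of finite cyclic groups of square-free order on $\Cst$-algebras}, arXiv:2604.12529.

\bibitem{MeyerNestBC} R.~Meyer and R.~Nest, \emph{The Baum--Connes conjecture via localisation of categories}, Topology \textbf{45} (2006), 209--259.

\bibitem{MeyerNest} R.~Meyer and R.~Nest, \emph{Homological algebra in bivariant K-theory and other triangulated categories.~I}, Triangulated categories, London Math. Soc. Lecture Note Ser., vol.~375, Cambridge Univ. Press, 2010, pp.~236--289.

\bibitem{Phillips} N.~C.~Phillips, \emph{A classification theorem for nuclear purely infinite simple $\Cst$-algebras}, Doc. Math. \textbf{5} (2000), 49--114.

\bibitem{RS} J.~Rosenberg and C.~Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized K-functor}, Duke Math. J. \textbf{55} (1987), 431--474.

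\end{thebibliography}

\end{document}
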